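# The optimal order of the reverse entropy power inequality for convex measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Madiman proved a reverse entropy power inequality for densities $V^{-\beta}$ on $\mathbb R^n$, with $V$ convex and $\beta\ge\max(\beta_0n,2n+1)$, $\beta_0>2$. We prove it in the whole range $\beta>n$. We determine the best constant up to an absolute factor, uniformly in $n$, $\beta$ and the number of summands. For two summands it is of order $e^{1/(\beta-n)}$. We also obtain a dimension-free inequality for all Rényi orders.

## 1. Introduction

Write $h(X)$ for the differential entropy of a random vector in $\mathbb R^n$, and $H(X)=e^{2h(X)/n}$. For $\alpha>0$, let $\mathcal C(n,\alpha)$ be the class of random vectors with density
$$f=V^{-\beta},\qquad \beta=n+\alpha,\qquad V:\mathbb R^n\to(0,\infty]\text{ convex}.$$
These are the absolutely continuous $(-1/\alpha)$-concave laws. The classes decrease as $\alpha$ grows, and all contain the log-concave laws.

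Let $\mathsf C(n,\alpha,m)$ be the least constant such that
$$\inf_{u_1,\dots,u_m}H(u_1X_1+\dots+u_mX_m)\le \mathsf C(n,\alpha,m)\sum_{i=1}^mH(X_i)$$
for all independent $X_i\in\mathcal C(n,\alpha)$. The infimum is over linear volume-preserving maps. Throughout, $c,C$ are positive absolute constants that may change from line to line, and $\asymp$ means equality up to absolute factors.

### Previous results

Bobkov and Madiman [4], extending V. Milman's reverse Brunn–Minkowski inequality [12], proved that
$$\mathsf C(n,\alpha,2)\le C_{\beta_0}\quad\text{if }\beta\ge\max(\beta_0n,2n+1),\ \beta_0>2.$$
This requires $\alpha>n$. They asked how the constant behaves for the remaining $\beta>n$.

In [5] they showed that no constant serves all convex measures. They also asked, in Section 2 there, for which $\alpha>0$ i.i.d. vectors in $\mathcal C(n,\alpha)$ satisfy $H(X-Y)\le C_\alpha H(X)$ in all dimensions. Rényi versions under concavity hypotheses were developed by Xu, Melbourne and Madiman [11, 14].

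Klartag and Lehec [9] have since solved the slicing problem; Kipp and E. Milman [8] give a short proof. By the covariance argument of [4, §10], whose convex-body form is due to Ball [1], log-concave vectors therefore satisfy the inequality with an absolute constant for every $m$. The sharp slicing bound announced by OpenAI [13] makes this constant $2\pi/e$. Bobkov [3] relates slicing to convex measures. The covariance argument is unavailable for $\alpha\le2$, where variances can be infinite. To my knowledge, the two questions above have remained open.

### New results

Put $s_k=1+\frac12+\dots+\frac1k$ and
$$\Phi(\alpha,m)=\frac1m\sum_{k=1}^m e^{2(s_m-s_k)/\alpha}.$$

**Theorem 1.** *For all $n\ge1$, $\alpha>0$ and $m\ge2$,*
$$c\,\Phi(\alpha,m)\le \mathsf C(n,\alpha,m)\le C\,\Phi(\alpha,m).$$
*In the upper bound, $u_i$ depends only on $\alpha$ and the law of $X_i$. In particular,*
$$\mathsf C(n,\alpha,2)\asymp e^{1/\alpha}=e^{1/(\beta-n)}.$$

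Thus the theorem of [4] holds with an absolute constant as soon as $\beta\ge n+1$. For fixed $\alpha$, the best constant grows like $m^{2/\alpha-1}$ if $\alpha<2$ and like $\log m$ if $\alpha=2$. It stays bounded if $\alpha>2$. The proof also answers the question in [5].

**Corollary 2.** *For every $\alpha>0$, i.i.d. vectors $X,Y\in\mathcal C(n,\alpha)$ satisfy $H(X\pm Y)\le Ce^{1/\alpha}H(X)$. For every $n$ and $\alpha$, some such pair has $H(X\pm Y)\ge e^{1/\alpha}H(X)$.*

Let $h_p(X)=\frac1{1-p}\log\int f^p$ and $H_p=e^{2h_p/n}$, with the usual conventions at $p=0,1,\infty$.

**Theorem 3.** *Let $\alpha>0$ and $p\in[0,\infty]$. For independent $X,Y\in\mathcal C(n,\alpha)$ there are linear volume-preserving maps $u_1,u_2$ with*
$$H_p(u_1X+u_2Y)\le C^{1+1/\alpha}\big(H_p(X)+H_p(Y)\big).$$

These three results are unconditional and do not use [13]. In Section 6 we assume the inequality announced in [13] and compute $\sup_m\mathsf C(n,\alpha,m)$ exactly for all integers $\alpha\ge3$.

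## 2. Tools

We use the entropy power inequality (EPI), the fact that conditioning reduces entropy, and the following facts.

**Slicing** [9]. Every log-concave probability density $p$ on $\mathbb R^d$ satisfies
$$\|p\|_\infty\sqrt{\det\operatorname{Cov}(p)}\le C^d.$$

**Increasing convex order.** For integrable real variables, write $\xi\preceq\xi'$ if $\mathbb E(\xi-u)_+\le\mathbb E(\xi'-u)_+$ for all real $u$. Equivalently, $\mathbb E\Psi(\xi)\le\mathbb E\Psi(\xi')$ for all nondecreasing convex $\Psi$. Replacing one variable at a time shows that $\preceq$ is preserved by convex, coordinatewise nondecreasing, Lipschitz functions of independent variables.

**Exponential variables.** The symbols $\mathcal E,\mathcal E_i$ denote standard exponential variables, with the $\mathcal E_i$ independent. Their product law satisfies the Poincaré inequality with constant $4$. By Rényi's representation, the order statistics $\mathcal E_{(1)}\ge\dots\ge\mathcal E_{(N)}$ are jointly distributed as $(\sum_{j=k}^N\mathcal E_j/j)_{k\le N}$. Factoring out the largest term and applying Jensen's inequality gives, for $\lambda>0$,
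$$\mathbb E\log\sum_{i=1}^Ne^{\lambda\mathcal E_i}\le\lambda s_N+\log\sum_{k=1}^N\prod_{j<k}\frac j{j+\lambda}.\tag{1}$$

**The perspective lift.** Let $X\in\mathcal C(n,\alpha)$. We may take $V$ lower semicontinuous. Integrability forces its sublevel sets to be bounded and its minimum to be positive, so $V(x)\ge c_V(1+|x|)$ for some $c_V>0$. Hence
$$K=\{(y,t):t>0,\ tV(y/t)\le1\}$$
is a bounded convex set, and $\lambda K\subset K$ for $0<\lambda\le1$. By Brunn–Minkowski and Markov's inequality, its section function is log-concave and satisfies
$$g(t):=t^n|\{V\le1/t\}|\le t^{-\alpha}.\tag{2}$$
This function also appears in [6].

Let $(Y,T)$ have density $\beta t^{\alpha-1}\mathbf 1_K$. Then $(Y/T,T)$ has density $\beta t^{\beta-1}\mathbf 1_{\{0<t\le1/V(x)\}}$. So we may take $X=Y/T$. The variable $T$ has density $\beta t^{\alpha-1}g(t)$, and $(TV(X))^\beta$ is uniform on $[0,1]$. Therefore
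$$h(X)=-\beta\,\mathbb E\log T-1.\tag{3}$$

**Lemma 4.** *Let $(\xi,S)$ have a log-concave density on $\mathbb R^2$, and let $q$ be the density of $S$. For almost every $t$ with $q(t)>0$,*
$$\mathbb E[\xi^4\mid S=t]\le C(1+\ell)^4(\mathbb E\xi^2)^2,\qquad \ell=\log\frac{\|q\|_\infty}{q(t)}.$$

*Proof.* Normalize $S$ to have mean $0$ and variance $1$, so that $\|q\|_\infty\ge12^{-1/2}$. Write $\xi=a_0+a_1S+a_2\zeta$, where $(\zeta,S)$ is centered with identity covariance. Then $a_0^2+a_1^2+a_2^2=\mathbb E\xi^2$.

By the standard bound for isotropic log-concave densities in the plane, the density of $(\zeta,S)$ is at most $Ce^{-c|z|-c|t|}$. Since $q(t)\ge ce^{-\ell}$, we get $|t|\le C(1+\ell)$. Also, the conditional density of $\zeta$ is at most $Ce^{\ell-c|z|}$, so its fourth moment is at most $C(1+\ell)^4$. ∎

## 3. A position for convex measures

The following proposition replaces the covariance bound. For $0<\alpha\le3$, put
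$$\eta=\alpha^{1/3},\qquad\Theta=\frac{\max(\mathcal E,\eta)-1}{\alpha}.$$

**Proposition 5.** *Let $0<\alpha\le3$ and $X\in\mathcal C(n,\alpha)$. After an affine volume-preserving map,*
$$\log\frac{|X|}{\alpha^{1/n}\sqrt{nH(X)}}\preceq\Theta+C.\tag{4}$$

*Proof.* **Step 1: choice of scale.** Let $\tau$ maximize $tg(t)$. Then $-1/\tau$ is a supergradient of $\log g$ at $\tau$, so
$$g(t)e^{t/\tau}\text{ is nondecreasing on }(0,\tau]\text{ and nonincreasing on }[\tau,\infty).\tag{5}$$

By continuity there is $b\ge1$ with $b\,\mathbb P(T>\tau e^{-b})=1$. The claim is invariant under dilations of $X$, and these rescale $T$ and $\tau$ by a common factor. We may thus assume that $\tau=e^b$. Set
$$\varepsilon=\mathbb P(T>1)=\frac1{\log\tau},\qquad B=1+\frac{\varepsilon^2}\alpha,\qquad M=\sup_{t>0} g(t)e^{-t},\qquad U=\log_+\frac1T.$$

If $1\le s<\tau$ and $t\le s$, then (5) gives
$$\varepsilon\ge\beta\int_s^\tau g(r)\frac{dr}r\ge e^{-1}\beta g(t)\log\frac\tau s.$$
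Taking $s=\sqrt\tau$ gives $\beta g(t)\le2e\varepsilon^2$ for $t\le\sqrt\tau$. Taking $s=0.7\tau$ gives $\beta g(t)\le C$ for $t\le0.7\tau$. Moreover $e^{-\sqrt\tau}\le C\varepsilon^2$, and $g\le1$ on $[1,\infty)$ by (2). Hence
$$\beta g(t)e^{-t}\le C\varepsilon^2\quad(t\le0.7\tau),\qquad M\le C\varepsilon^2.\tag{6}$$

By (5) and $\alpha\le3$, the density of $T/\tau$ on $[1,\infty)$ is $s^2e^{-s}$ times a nonincreasing function. So $\mathbb E\log_+(T/\tau)\le C$, and $\mathbb E\log_+T\le\varepsilon\log\tau+C\le C$. Since $n\le\beta\le4n$, formula (3) yields
$$h(X)/n\ge\mathbb EU-C.\tag{7}$$

**Step 2: choice of position.** Let $W=(Y',T')$ have the log-concave density $p=J^{-1}e^{-t}\mathbf 1_K$, where $J$ is the normalizing constant.

Translating $X$ shears $K$ by $(y,t)\mapsto(y-ta,t)$, and linear maps of $X$ act on $y$. Volume-preserving maps of either kind leave $g$ unchanged. We can therefore arrange that
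$$\mathbb E[Y'T']=0,\qquad\mathbb E[Y'\otimes Y']=\sigma^2I_n.$$

Take $\lambda=1-1/(n+2)$. The density of $\lambda W$ is $\lambda^{-n-1}p(\cdot/\lambda)\le ep$. Thus every linear functional $\varphi$ satisfies
$$(1-\lambda)^2(\mathbb E\varphi(W))^2\le\mathbb E\big(\varphi(\lambda W)-\mathbb E\varphi(W)\big)^2\le e\operatorname{Var}\varphi(W).$$
Since $\|p\|_\infty=1/J$, slicing gives
$$\sigma^{2n}\,\mathbb ET'^2=\det\mathbb E[W\otimes W]\le\big(1+e(n+2)^2\big)\det\operatorname{Cov}W\le C^nJ^2.$$
The density of $T'$ is at most $M/J$, so $\mathbb ET'^2\ge J^2/(12M^2)$. Hence $\sigma\le CM^{1/n}\le C\varepsilon^{2/n}$.

Define $D=|Y|/(\sqrt n\,\varepsilon^{2/n}\max(1,T))$, so that
$$|X|=\sqrt n\,\varepsilon^{2/n}De^U.\tag{8}$$
The conditional laws of $Y$ given $T=t$ and of $Y'$ given $T'=t$ coincide, since both are uniform on the same section of $K$. Apply Lemma 4 to each $(Y'_j,T')$, with $\ell=t+\log(M/g(t))$, and use $|y|^4\le n\sum y_j^4$. This gives
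$$\mathbb E[D^4\mid T=t]\le C\Big(1+\log_+\frac M{g(t)}\Big)^4\le C\Big(1+\sqrt{M/g(t)}\Big).\tag{9}$$

**Step 3: a joint tail bound.** We claim that
$$\mathbb E\big[D^4\mathbf 1_{\{U\ge u\}}\big]\le CB\min(1,e^{-\alpha u})\qquad(u\in\mathbb R).\tag{10}$$
By (5), there is $r\in(0,\tau]$ with $g(r)e^{-r}\ge M/2$. Log-concavity gives
$$\sqrt{Mg(s)}\le\sqrt2\,e^{-r/2}g(t),\qquad t=\frac{r+s}2.$$

If $s\le1$, then $t\le0.7\tau$ because $\tau\ge e$, and $e^{-r/2}\le\sqrt e\,e^{-t}$. So (6) gives $\beta\big(g(s)+\sqrt{Mg(s)}\big)\le C\varepsilon^2$. By (9), for $u\ge0$,
$$\mathbb E\big[D^4\mathbf 1_{\{T\le e^{-u}\}}\big]\le C\varepsilon^2\int_0^{e^{-u}}s^{\alpha-1}ds=C\frac{\varepsilon^2}\alpha e^{-\alpha u}.$$

If $s\ge1$, then $s/2\le t\le(1+r)s$, so $s^{\alpha-1}\le4(1+r)t^{\alpha-1}$. Hence
$$\beta\int_1^\infty s^{\alpha-1}\sqrt{Mg(s)}\,ds\le C(1+r)e^{-r/2}\int_0^\infty\beta t^{\alpha-1}g(t)\,dt\le C.$$
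Thus $\mathbb E[D^4\mathbf 1_{\{T>1\}}]\le C$, and (10) follows.

Put $\Delta=\log_+(D/B^{1/4})$. By (7) and (8),
$$\log\frac{|X|}{\alpha^{1/n}\sqrt{nH(X)}}\le C+\tfrac54\log B+U-\mathbb EU+\Delta.\tag{11}$$
By Markov's inequality, (10) and $\alpha\le3$, every real $v$ satisfies
$$\mathbb E(U+\Delta-v)_+-\mathbb E(U-v)_+=\int_0^\infty\mathbb P(\Delta>x,\ U>v-x)\,dx\le C\min(1,e^{-\alpha v}).\tag{12}$$

**Step 4: the spread of $U$.** Let $F$ be the distribution function of $T$, and realize $\mathcal E=-\log F(T)$. For $t\le1$, (5) gives $F(t)\le\beta g(t)e^tt^\alpha/\alpha$. So $\Lambda(u)=-\log F(e^{-u})$ satisfies
$$\Lambda(0)\ge\varepsilon,\qquad\Lambda'(u)\ge\alpha\exp(-e^{-u})\ge\alpha\phi'(u)\quad(u\ge0),$$
where $\phi(u)=u-1+e^{-u}\in[u-1,u]$. Consequently $\alpha\phi(U)=\psi(\mathcal E)$ for a nondecreasing $1$-Lipschitz function $\psi$ that vanishes on $[0,\varepsilon]$.

Let $\delta=\min(\varepsilon,\eta)\le1$. Then $\chi(x)=\max(x,\delta)-\psi(x)$ is nondecreasing. Let $\bar\psi,\bar\chi$ be the centered versions of $\psi(\mathcal E),\chi(\mathcal E)$. For convex Lipschitz $\Psi$,
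$$\mathbb E\Psi(\bar\psi+\bar\chi)\ge\mathbb E\Psi(\bar\psi)+\mathbb E[\Psi'_+(\bar\psi)\bar\chi]\ge\mathbb E\Psi(\bar\psi),$$
because nondecreasing functions of $\mathcal E$ are nonnegatively correlated. Also, $\mathbb E\max(\mathcal E,\delta)=\delta+e^{-\delta}\ge1+\delta^2/3$. Therefore
$$U-\mathbb EU\le1+\frac{\bar\psi}\alpha\preceq\Theta':=1+\Theta-\frac{\delta^2}{3\alpha}.$$

**Step 5: conclusion.** Since $\Theta'\ge(\mathcal E-4/3)/\alpha$, we have $\mathbb P(\Theta'>u)\ge e^{-4/3}\min(1,e^{-\alpha u})$. Applying (12) with $v=u+\mathbb EU\ge u$ gives
$$\mathbb E(U-\mathbb EU+\Delta-u)_+\le\mathbb E(\Theta'-u)_++C\,\mathbb P(\Theta'>u)\le\mathbb E(\Theta'+C-u)_+.$$
By (11), it remains to check that
$$\frac54\log\Big(1+\frac{\varepsilon^2}\alpha\Big)-\frac{\delta^2}{3\alpha}\le C.$$
If $\varepsilon\le\eta$, the left side is $\frac54\log(1+x)-x/3$ with $x=\varepsilon^2/\alpha$. Otherwise it is at most $\frac54\log(1+1/\alpha)-\alpha^{-1/3}/3$. Both expressions are bounded above by an absolute constant. ∎

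## 4. Proof of Theorem 1 and Corollary 2

Directly from the definition, $\Phi\ge1$ and
$$m\Phi\asymp e^{2(s_m-1)/\alpha}\quad(\alpha\le1),\qquad m\Phi\asymp\sum_{k=1}^m(m/k)^{2/\alpha}\quad(\alpha\ge\tfrac12).\tag{13}$$
Let $\omega_n$ be the volume of the Euclidean unit ball.

**Lemma 6.** *Let $0<\alpha\le3$ and let $S$ have a bounded density on $\mathbb R^n$. Suppose that $R>0$ and $\Xi$ are random variables with $\mathbb E(|S|/R)\le1$, $\log R\preceq\Xi$ and $\operatorname{Var}\Xi\le4/\alpha^2$. Then*
$$H(S)\le Cn^{-1}\alpha^{-2/n}e^{2\mathbb E\Xi}.$$

*Proof.* The function $\Psi(u)=nu+\frac\alpha3|u-\mathbb E\Xi|$ is convex, nondecreasing and $2n$-Lipschitz. Polar coordinates show that $\frac\alpha{6n\omega_n}e^{-\Psi(\log|x|)}$ is a probability density. Nonnegativity of relative entropy gives
$$h(S)\le\log\frac{6n\omega_n}\alpha+\mathbb E\Psi(\log|S|).$$
The last term is at most
$$\mathbb E\Psi(\log R)+2n\,\mathbb E\log_+\frac{|S|}R\le\mathbb E\Psi(\Xi)+2n\le n\,\mathbb E\Xi+3n.$$
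Now use $\omega_n^{2/n}\le C/n$. ∎

### Upper bound

The classes are nested and $\Phi(3,m)\le C$, so we may assume $\alpha\le3$. Put each $X_i$ in a position satisfying (4). The translations involved do not affect any entropy. Define $\rho\in\{1,2\}$, $S$ and $R$ as follows.

* If $\alpha\le1/2$, take $\rho=1$, $S=\sum X_i$ and $R=\sum|X_i|$.
* If $\alpha>1/2$, take $\rho=2$ and let $X_{m+i}$ be an independent copy of $X_i$. Put $S=\sum_{i\le m}\zeta_i(X_i-X_{m+i})$ with independent random signs $\zeta_i$, and $R^2=2\sum_{i\le2m}|X_i|^2$.

In the second case $S$ has the law of $\sum(X_i-X_{m+i})$, and averaging over the signs gives $\mathbb E(|S|^2/R^2)\le1$. So in both cases $H(X_1+\dots+X_m)\le H(S)$ and $\mathbb E(|S|/R)\le1$.

Let $\Theta_i=(\max(\mathcal E_i,\eta)-1)/\alpha$. By (4),
$$\log R\preceq\Xi:=C+\log(\alpha^{1/n}\sqrt n)+\frac1\rho\log\sum_{i\le\rho m}H(X_i)^{\rho/2}e^{\rho\Theta_i}.$$
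As a function of $(\mathcal E_i)$, the variable $\Xi$ is $(1/\alpha)$-Lipschitz, so $\operatorname{Var}\Xi\le4/\alpha^2$.

The function $(w_i)\mapsto\mathbb E\log\sum w_ie^{\rho\Theta_i}$ is concave and symmetric. It therefore does not decrease when all weights are replaced by their average. Lemma 6 and the power mean inequality now give
$$H\Big(\sum_{i\le m}X_i\Big)\le\frac{CA}m\sum_{i\le m}H(X_i),\qquad A=\exp\Big(\frac2\rho\,\mathbb E\log\sum_{i\le\rho m}e^{\rho\Theta_i}\Big).$$
It remains to show that $A\le Cm\Phi$.

*Case $\alpha>1/2$.* Here $\Theta_i\le\mathcal E_i/\alpha+1$. For $\lambda=2/\alpha<4$, the product in (1) is at most $Ck^{-\lambda}$. So by (1) and (13),
$$A\le C\sum_{k\le2m}(m/k)^{2/\alpha}\le Cm\Phi.$$

*Case $\alpha\le1/2$.* Put $\lambda=1/\alpha\ge2$. The product in (1) is at most $2/(k(k+1))$, so
$$\mathbb E\log\sum_{i\le m} e^{\lambda\mathcal E_i}\le\lambda s_m+\log2.$$
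With $x=\eta+\alpha\log m$, we have $\sum e^{\lambda\max(\mathcal E_i,\eta)}\le e^{\lambda x}+\sum e^{\lambda\mathcal E_i}$. Hence
$$\mathbb E\log\sum e^{\Theta_i}\le\lambda(s_m-1)+2\log2+\lambda\,\mathbb E(x-\mathcal E_{(1)})_+.$$
Because $m\ge2$,
$$\mathbb E(x-\mathcal E_{(1)})_+=\int_0^x(1-e^{-s})^mds\le x^3(1-e^{-x})^{m-2}\le\alpha(1+\log m)^3e^{-(m-2)/(e\sqrt m)}\le C\alpha.$$
Thus $A\le Ce^{2(s_m-1)/\alpha}\le Cm\Phi$.

### Lower bound

Let $X_i=e^{\mathcal E_i/\alpha}Z_i$, where the $Z_i$ are uniform on the unit ball and all variables are independent. The common density is $\frac\alpha{\beta\omega_n}\max(1,|x|)^{-\beta}$. So $X_i\in\mathcal C(n,\alpha)$, and
$$H(X_1)=(\beta\omega_n/\alpha)^{2/n}e^{2/\alpha}.$$
Let $S=\sum u_iX_i$ with arbitrary linear volume-preserving maps $u_i$.

Condition on the index $I$ of the largest $\mathcal E_i$ and on $(\mathcal E_j,Z_j)_{j\ne I}$. By lack of memory, $X_I$ then has the law of $X_1$ dilated by $e^{\mathcal E_{(2)}/\alpha}$. Since $\mathbb E\mathcal E_{(2)}=s_m-1$,
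$$H(S)\ge e^{2(s_m-1)/\alpha}H(X_1).\tag{14}$$
By (13), this proves the lower bound for $\alpha\le1$.

For $\alpha\ge1$, we have $H(X_1)\le4e^2\omega_n^{2/n}$. Condition on all the $\mathcal E_i$, apply the EPI, and then use the convexity of log-sum-exp:
$$\frac{H(S)}{\omega_n^{2/n}}\ge\exp\Big(\mathbb E\log\sum_ke^{2\mathcal E_{(k)}/\alpha}\Big)\ge\sum_ke^{2\mathbb E\mathcal E_{(k)}/\alpha}\ge m\Phi.$$
This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* The upper bound above uses only (4), with $\min(\alpha,3)$ in place of $\alpha$, and (4) is invariant under a change of sign. For i.i.d. vectors we may apply the same affine map to both, which leaves $H(X\pm Y)$ unchanged. The second assertion is (14) with $m=2$. ∎

## 5. Proof of Theorem 3

Let $L(q)=\log\int f^q$. Fradelizi, Li and Madiman [6, Theorem 3.1] proved that, for $X\in\mathcal C(n,\alpha)$ and $a:=q\beta-n>0$,
$$L''(q)\le\sum_{i=1}^n\frac{\beta^2}{(q\beta-i)^2}.\tag{15}$$
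Equality holds for the Pareto density proportional to $(1+\sum x_i)^{-\beta}$ on $\mathbb R_+^n$. Comparison with a telescoping sum gives
$$L''(q)\le\Big(1+\frac1a\Big)\frac{n\beta}{qa}.\tag{16}$$

By nesting we may assume $\alpha\le1$. The case $p=1$ is Theorem 1. The case $p=0$ is Milman's theorem [12]: any two convex bodies have volume-preserving linear images $A,B$ with $|A+B|^{1/n}\le C(|A|^{1/n}+|B|^{1/n})$.

**The case $p>1$.** Let $X_p$ have density proportional to $f^p$, and define $Y_p$ likewise, independent of $X_p$. Both belong to $\mathcal C(n,\alpha)$. Write $\mathrm D$ for relative entropy. For $q>1$, (16) gives $L''(q)\le2n/(\alpha q(q-1))$, so
$$\mathrm D(X_p\|X)=\int_1^p(q-1)L''(q)\,dq\le\frac{2n}\alpha\log p.\tag{17}$$

Jensen's inequality gives $h_p(S)\le h(W)+\frac p{p-1}\mathrm D(W\|S)$, with equality for $(S,W)=(X,X_p)$. In particular, $h(X_p)\le h_p(X)$. Choose $u_1,u_2$ by applying Theorem 1 to $X_p,Y_p$. For $p\le2$, data processing and (17) give
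$$h_p(u_1X+u_2Y)\le h(u_1X_p+u_2Y_p)+8n/\alpha,$$
and the claim follows.

Next, $-\frac d{dp}h_p(X)=\mathrm D(X_p\|X)/(p-1)^2$, so (17) gives $h_2(X)-h_\infty(X)\le Cn/\alpha$. Since $h_p$ is nonincreasing in $p$, the range $2<p\le\infty$ follows from $p=2$.

**The case $0<p<1$.** Put $\theta=1-p$, and let $\tilde f$ be the density of $Y$. We may assume that both entropies are finite and, by scaling, that $\max(H_p(X),H_p(Y))=1$. For integers $j\ge0$, define the convex sets
$$A_j=\{f^p\ge e^{-j}\},\qquad B_j=\{\tilde f^p\ge e^{-j}\}.$$
Then $\sum e^{-j}|A_j|\le2\int f^p\le2$, and likewise for $B_j$.

By continuity of volume, there is a convex set $A_*$ of volume one that is comparable by inclusion with every $A_j$. Choose $B_*$ likewise. By Milman's theorem, after volume-preserving maps we have $|A_*+B_*|\le C^n$.

We use the inequality $|A+B|\,|G|\le2^n|A+G|\,|B+G|$ for convex bodies [4, (7.1)]. For convex bodies $A\supset A_*$ and $B\supset B_*$, applying it with $G=A_*$ and then with $G=B_*$ gives
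$$|A+B|\le4^n|A|\,|B+A_*|\le16^n|A|\,|B|\,|A_*+B_*|.$$
Hence $|A_j+B_k|\le C^n(1+|A_j|)(1+|B_k|)$.

Define $Q=\sum_{j,k}e^{-j-k}\mathbf 1_{A_j+B_k}$, a discretized form of the Asplund product used in [10]. It satisfies
$$\int Q\le C^n,\qquad Q(x+y)\ge e^{-2}\min(1,f(x))^p\min(1,\tilde f(y))^p.$$
Hölder's inequality gives
$$\int(f*\tilde f)^p\le\big(\mathbb E\,Q(X+Y)^{-\theta/p}\big)^p\Big(\int Q\Big)^\theta.$$
Therefore, with $J_X=\mathbb E\max(1,f(X)^{-\theta})$ and $J_Y$ defined likewise,
$$H_p(X+Y)\le C(J_XJ_Y)^{2p/(n\theta)}.$$

It suffices to show that $\log J_X\le Cn\theta/\alpha$. We have $J_X\le1+\int f^p\le2$, which settles the case $n\theta\ge\alpha/4$.

Otherwise $p\ge3/4$ and $p\beta-n\ge\alpha/2$, so (16) gives $L''\le16n^2/\alpha^2$ on $[p,1]$. The variable $W=f(X)^{-\theta}e^{-L(p)}$ has mean one and dominates $f(X)^{-\theta}$. Thus
$$J_X-1\le\mathbb E(W-1)_+=\mathbb E(1-W)_+\le\mathbb E\big(\theta\log f(X)+L(p)\big)_+.$$
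Now $\log f(X)$ has mean $L'(1)$ and variance $L''(1)$, and $L(p)\le-\theta L'(1)+8n^2\theta^2/\alpha^2$. Hence
$$J_X-1\le\frac{4n\theta}\alpha+\frac{8n^2\theta^2}{\alpha^2}\le\frac{6n\theta}\alpha.\qquad∎$$

## 6. An exact constant

The *simplex inequality* in $\mathbb R^N$ states that simplices maximize $\det\operatorname{Cov}(Z)/|G|^2$, where $Z$ is uniform on a convex body $G$. It is announced for all $N$ in [13]. I have not verified that manuscript, so I state the inequality as a hypothesis.

**Theorem 7.** *Let $\alpha\ge3$ be an integer, and assume the simplex inequality in dimension $N=\beta-2$. Then*
$$\sup_m\mathsf C(n,\alpha,m)=\frac{2\pi e}{(\alpha-1)(\alpha-2)}\Big(\frac{\beta-1}{\alpha-1}\Big)^{1/n}\prod_{i=1}^n\Big[(\beta-i)e^{-\beta/(\beta-i)}\Big]^{2/n}.$$
*The inequality "$\ge$" holds unconditionally for all real $\alpha>2$.*

*Proof.* Let $P$ have the Pareto density described after (15). Standard integrals give
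$$h(P)=\sum_{i=1}^n\Big(\frac\beta{\beta-i}-\log(\beta-i)\Big),\qquad\operatorname{Cov}P=\frac{I_n+(\alpha-1)^{-1}\mathbf 1\otimes\mathbf 1}{(\alpha-1)(\alpha-2)}.$$
So the stated constant is $\gamma/H(P)$, where $\gamma=2\pi e(\det\operatorname{Cov}P)^{1/n}$.

*Upper bound.* Let $X\in\mathcal C(n,\alpha)$ have lift $K$, and let $Z$ be uniform on
$$G=\Big\{(y,w)\in\mathbb R^n\times\mathbb R_+^{\alpha-2}:\Big(y,\sum w_j\Big)\in K\Big\}.$$
The closure of $G$ is a convex body containing $0$. A centered convex body in $\mathbb R^N$ with identity covariance lies in the ball of radius $\sqrt{N(N+2)}$, and the vertices of a simplex attain this radius [7]. Hence
$$\det\mathbb E[Z\otimes Z]\le(N+1)^2\det\operatorname{Cov}Z\le\kappa_1|G|^2.$$
Here and below, $\kappa_i$ depends only on $n$ and $\alpha$. Both inequalities are equalities for $X=P$, since $G$ is then a simplex with a vertex at $0$.

Substitute $(y,w)=t(x,\omega)$ with $\sum\omega_j=1$. Let $\Omega$ be uniform on the simplex of such $\omega\ge0$, independent of $X$. Then
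$$|G|=\kappa_2\int V^{-N},\qquad\int_Gz\otimes z\,dz=\kappa_3\,\mathbb E\big[(X,\Omega)\otimes(X,\Omega)\big].$$
The shear $(x,\omega)\mapsto(x-(\sum\omega_j)\mathbb EX,\omega)$ shows that the last matrix has determinant $\kappa_4\det\operatorname{Cov}X$. With $p=N/\beta$, we obtain
$$\tfrac12\log\det\operatorname{Cov}X\le\kappa_5+\frac{L(p)}{1-p}=\kappa_5+h(X)+\frac1{1-p}\int_p^1(q-p)L''(q)\,dq,$$
with equality for $P$. By (15), $P$ also maximizes the integral. Thus $P$ maximizes $(\det\operatorname{Cov}X)^{1/n}/H(X)$ over $\mathcal C(n,\alpha)$.

Choose $u_i$ so that each $u_iX_i$ has scalar covariance. Gaussians maximize entropy at fixed covariance, so
$$H\Big(\sum u_iX_i\Big)\le2\pi e\sum(\det\operatorname{Cov}X_i)^{1/n}\le\frac\gamma{H(P)}\sum H(X_i).$$

*Lower bound.* Let $P_i$ be independent copies of $P$, and fix $0<\gamma'<\gamma$. We need two observations.

First, $H(P_1+uP_2)\to\infty$ as $\|u\|\to\infty$ with $|\det u|=1$, because the supremum of the density of $P_1+uP_2$ tends to zero. To see this, use Cauchy–Schwarz and approximation in $L^2$ to reduce to bounded functions with compact support. The image of a ball under $u$ lies in a slab whose width tends to zero, which gives the claim. Fix $R$ such that $H(P_1+uP_2)\ge2\gamma$ whenever $\|u\|>R$.

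Second, Barron's entropic central limit theorem [2] gives $k$ with $H(P_1+\dots+P_k)>k\gamma'$. Entropy is continuous under $L^1$ convergence of uniformly bounded densities with bounded second moments. So there is a neighborhood $O$ of the identity in the group $\{|\det u|=1\}$ such that $H(\sum_{i\le k}u_iP_i)>k\gamma'$ whenever all $u_i$ lie in one left translate of $O$.

Now take arbitrary $u_1,\dots,u_m$. Remove disjoint pairs with $\|u_i^{-1}u_j\|>R$ for as long as possible. The remaining maps lie in a left translate of the compact set $\{\|u\|\le R\}$. This set is covered by $k'$ left translates of $O$, with $k'$ independent of $m$. So all but at most $kk'$ of the remaining maps can be grouped into blocks of size $k$ as above. The EPI gives
$$H\Big(\sum u_iP_i\Big)\ge(m-kk')\gamma'.$$
Divide by $mH(P)$, let $m\to\infty$, and then let $\gamma'\to\gamma$. ∎

## References

1. K. Ball, *Isometric problems in $\ell_p$ and sections of convex sets*, PhD thesis, Cambridge, 1986.
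2. A. Barron, Entropy and the central limit theorem, *Ann. Probab.* 14 (1986), 336–342.
3. S. Bobkov, Convex bodies and norms associated to convex measures, *Probab. Theory Related Fields* 147 (2010).
4. S. Bobkov, M. Madiman, Reverse Brunn–Minkowski and reverse entropy power inequalities for convex measures, *J. Funct. Anal.* 262 (2012); arXiv:1109.5287.
5. S. Bobkov, M. Madiman, On the problem of reversibility of the entropy power inequality, arXiv:1111.6807.
6. M. Fradelizi, J. Li, M. Madiman, Concentration of information content for convex measures, *Electron. J. Probab.* 25 (2020); arXiv:1512.01490.
7. R. Kannan, L. Lovász, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, *Discrete Comput. Geom.* 13 (1995).
8. C. Kipp, E. Milman, A simple proof of the Slicing Theorem via Gaussian transport, arXiv:2611.41211.
9. B. Klartag, J. Lehec, Affirmative resolution of Bourgain's slicing problem using Guan's bound, *Geom. Funct. Anal.* (2025); arXiv:2412.15044.
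10. B. Klartag, V. Milman, Geometry of log-concave functions and measures, *Geom. Dedicata* 112 (2005).
11. M. Madiman, J. Melbourne, P. Xu, Forward and reverse entropy power inequalities in convex geometry, arXiv:1604.04225.
12. V. Milman, Inégalité de Brunn–Minkowski inverse et applications à la théorie locale des espaces normés, *C. R. Acad. Sci. Paris* 302 (1986).
13. OpenAI, A sharp entropy bound and the simplex inequality for isotropic constants, manuscript, October 2026 (as described in [8]).
14. P. Xu, J. Melbourne, M. Madiman, Reverse entropy power inequalities for $s$-concave densities, *Proc. IEEE ISIT* (2016), 2284–2288.
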